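\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\nnot}{\texttt{not}\ }
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\aggr}{\mathit{aggr}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Representing Nondecreasing Aggregates by Logic Programs:\\ Upper and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compact translations of recursive aggregates have been designed one aggregate function at a time, and the general translations by unfolding are exponential. We show that one common property of aggregate functions is enough to avoid the exponential cost: raising a value never lowers the result. Let lower and upper bounds be imposed on any such function over $n$ atoms. If satisfaction can be tested by a circuit of size $s$, then the aggregate can be replaced by $s\cdot 2^{O(\log^3 n)}$ normal rules. The replacement is valid in every aggregate program and preserves, one to one, the answer sets based on conditional satisfaction. A formula of size $s$ gives a nested expression of size $s\cdot 2^{O(\log^3 n)}$, with no new atoms. We then prove, without complexity assumptions, that for nested expressions the overhead cannot be made polynomial. Both results come from theorems on Boolean complexity. For regular Boolean functions, negation saves at most a quasi-polynomial factor in circuit size and formula size, and in formula size it can save a superpolynomial factor.
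\end{abstract}

\noindent{\bf Keywords:} Aggregates, Conditional Satisfaction, Nested Expressions, Monotone Circuits, Regular Boolean Functions.

\section{Introduction}

Aggregates allow a rule of an answer set program to depend on a summary of a set of atoms. When the dependence is recursive, knowing how to evaluate the summary is not enough. One must also know when the atoms derived so far justify it. Conditional satisfaction \cite{SP07,PDB07} makes this precise and excludes circular justifications.

Liu and You \cite{LY11} related this semantics to the stable model semantics of weight constraint programs. They proposed to implement aggregates by translation, so that a solver need not support each aggregate function separately, and they treated SUM, COUNT, AVG, MAX and MIN. Later work has refined the translations of particular aggregates \cite{BGJ14,AFG15}. For an arbitrary aggregate one can list its solutions \cite{SP07}, but the list may be exponentially long. The nested expressions given for weight constraints in \cite{FL05,LY11} can be exponential too. This leaves open how far the approach by translation reaches.

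In this paper we study all aggregate functions that are {\em nondecreasing} in their values. This is the basic axiom in the theory of aggregation functions \cite{GMMP09}. It holds for the five functions above, for medians and quantiles, for trimmed and rank-weighted means, and for all nondecreasing combinations of these. The resulting aggregates need not be monotone or convex as constraints on sets of atoms.

We show that every such aggregate, with any comparison other than $\neq$, can be translated with overhead $2^{O(\log^3 n)}$ over the cost of evaluating it (Theorems~\ref{thm-encoding} and \ref{thm-program}). In particular, every polynomial-time nondecreasing aggregate function has a representation by quasi-polynomially many normal rules. The translation is local to the aggregate and makes no guesses. We also show that an overhead of more than polynomial size is unavoidable when the target is a nested expression (Theorem~\ref{thm-lower}).

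Recursion forces a translation of this kind to be a monotone circuit, so the underlying problem is to remove negation. For general monotone functions this has exponential cost \cite{Tar88}. Two positive results are closest to ours. Berkowitz \cite{Ber82} removed negation at polynomial cost from slice functions, and this extends to $d$ consecutive slices at cost $n^{d+O(1)}$ \cite[Lemma 5.1]{Kar26}. Beimel and Weinreb \cite{BW06} gave monotone circuits of polynomial size, and monotone formulas of size $n^{O(\log n)}$, for weighted threshold functions. Their construction uses the arithmetic of addition, and on that class their bounds are better than ours. Our Theorem~\ref{thm-regular} applies to all {\em regular} functions \cite{Mur71}, which are the monotone functions whose variables are linearly ordered by strength. It uses only that order and an arbitrary circuit for the function.

The rest of the paper proceeds as follows. Section~\ref{sec-prelim} fixes definitions. Section~\ref{sec-negation} removes negation from circuits for regular functions, and Section~\ref{sec-represent} applies this to aggregate programs. Section~\ref{sec-lower} proves the lower bound. Section~\ref{sec-conclusion} states what remains open.

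\section{Preliminaries}
\label{sec-prelim}

Programs are finite and ground, and logarithms are binary.

\subsection{Answer Set Semantics for Aggregate Programs}

An {\em aggregate} $A$ has a domain $\Dom(A)=\{p_1,\dots,p_n\}$ of atoms, and whether $I\models A$ depends only on $I\cap\Dom(A)$. Literals are aggregates with $n=1$. An {\em aggregate program} $P$ consists of rules $h\leftarrow A_1,\dots,A_m$, where $h$ is an atom.

For $R\subseteq M$, we say that $R$ {\em conditionally satisfies} $A$ w.r.t.\ $M$, written $R\models_M A$, if $I\models A$ whenever $R\subseteq I\subseteq M$. Let $K_P(R,M)$ be the set of heads of the rules whose body aggregates are all conditionally satisfied. A model $M$ of $P$ is an {\em answer set} if iterating $K_P(\cdot,M)$ from $\emptyset$ yields $M$ \cite{SP07}. Since $M$ is a model, the iterates stay inside $M$.

A {\em nested expression} is built from atoms, $\top$ and $\bot$ by conjunction, disjunction and \texttt{not}. Its reduct w.r.t.\ $M$ replaces each maximal subexpression $\nnot F$ by its truth value in $M$. A set $M$ is a {\em stable model} of a program with atomic heads and nested bodies if it is the least model of the reduct. Normal programs are a special case.

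\subsection{Circuits, Formulas and Protocols}

Circuits use constants, negation, and binary AND and OR. They are {\em monotone} if they contain no negation. The size of a circuit is its number of nodes, and the size of a formula or nested expression is its number of leaves. The function ``at least $t$ of $m$ bits are $1$'' has a monotone formula of depth $O(\log^2m)$, by divide and conquer.

We use the correspondence of Karchmer and Wigderson \cite{KW90} in the following two forms. In a protocol, Alice holds a string $x$ and Bob holds a string $y$. A {\em witness} is a position $i$ with $x_i=1$ and $y_i=0$.

\begin{itemize}
\item[(KW1)] Suppose a deterministic protocol exchanges at most $c$ bits. Suppose each transcript has a monotone circuit that accepts all $x\in f^{-1}(1)$, and rejects all $y\in f^{-1}(0)$, occurring with that transcript. Place these circuits at the leaves of the protocol tree, with OR at Alice's nodes and AND at Bob's. The result computes $f$. It uses at most $2^c$ leaf circuits and extra depth $c$.
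\item[(KW2)] If a monotone formula of size $L$ accepts $X$ and rejects $Y$, then $X\times Y$ can be partitioned into at most $L$ rectangles, in each of which all pairs have a common witness.
\end{itemize}

\subsection{Order-Convex Aggregates and Regular Functions}

For $x\in\{0,1\}^n$, let $x(J)$ be the number of ones in a set $J$ of positions. Put $x[j]=x(\{1,\dots,j\})$ and $|x|=x[n]$. We write $x\preceq y$ if $x[j]\le y[j]$ for all $j$. Subsets of $\Dom(A)$ are identified with strings.

\begin{definition}
An aggregate $A$ is {\em order-convex} if $y\models A$ whenever $x\preceq y\preceq z$, $|x|=|z|$, $x\models A$ and $z\models A$.
\end{definition}

\begin{example}
\label{ex-aggr}
A real function $\aggr$ on finite multisets of numbers is {\em nondecreasing} if raising one member never lowers the result. List the atoms by nonincreasing value. If $x\preceq y$ and $|x|=|y|$, then the $r$th one of $y$ comes no later than the $r$th one of $x$, so $\aggr(x)\le\aggr(y)$. Hence $l\le\aggr\le u$ is order-convex. Either bound may be strict or absent, and the bounds may depend on the number of true atoms. The values may have either sign, and the treatment of the empty set is irrelevant.
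\end{example}

\begin{definition}
A Boolean function $f(x^1,\dots,x^w)$ of $w$ strings is {\em regular} if it is nondecreasing in each string w.r.t.\ $\preceq$.
\end{definition}

For $w=1$ this is the classical notion. Regular functions are monotone.

\section{Relating Circuits with Monotone Circuits}
\label{sec-negation}

We give a protocol in which the players either find a witness or agree on a way to round their strings. Alice's string is rounded up in the order $\preceq$ and Bob's is rounded down. The two roundings are described by bit vectors with the same number of ones, and on such vectors negation can be removed.

\subsection{Two Search Procedures}

Let $n\ge2$. A {\em test} is a Boolean function of the form $[x(J)\ge t]$. A {\em tally} $\varphi$ is a sum of $n^{O(1)}$ tests, and its {\em gap} is $\varphi(y)-\varphi(x)$. The gap of a set $J$ of positions is $y(J)-x(J)$. The players {\em measure} a tally by exchanging its two values, at a cost of $O(\log n)$ bits.

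If a measured gap is negative, the players find a witness with $O(\log^2n)$ further bits. They repeatedly halve the list of tests, keeping a half with negative gap, until one test remains. Its set $J$ has negative gap, and they halve $J$ in the same way. We call this an {\em exit}. It ends the protocol, so its cost is paid once. Below, every negative measurement causes an exit.

\begin{lemma}
\label{lem-split}
Let $J$ be an interval with known gap $D\ge1$. With $O(\log n)$ bits, the players either exit or split $J$ into a left interval, a single position and a right interval. All three gaps are then known and nonnegative, and the two outer gaps are less than $3D/4$.
\end{lemma}

\begin{proof}
Let $h=\lceil D/4\rceil$. For an initial part $J'$ of $J$, the players can exchange $\lfloor x(J')/h\rfloor$ and $\lfloor y(J')/h\rfloor$ modulo $5$. Let $e\in\{0,\dots,4\}$ be the second residue minus the first, modulo $5$. Call $J'$ {\em high} if $he>D/2$, and {\em low} otherwise.

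If the gap of $J'$ lies in $[0,D]$, then $e$ is the true difference of the two quotients. So $he$ differs from the gap by at most $h-1<D/4$. In that case a low part has gap less than $3D/4$, and a high part has gap more than $D/4$. In particular the empty part is low and $J$ is high.

Binary search, at $O(1)$ bits per step, finds a low part whose extension by one position is high. The players measure the three resulting intervals. If no gap is negative, both initial parts have gaps in $[0,D]$, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem-zero}
Suppose the sum of $K\le n^{O(1)}$ tallies has known gap $F$, where $0\le F\le K/2$. With $O(K+\log^2n)$ bits, the players either exit or find at least $K/2$ of the tallies whose sum has measured gap $0$.
\end{lemma}

\begin{proof}
Put the tallies at the leaves of a balanced binary tree, and let each node stand for the sum below it. We give each node $v$ an estimate $F_v\ge0$ of its gap, starting with $F$ at the root. At $v$ the players exchange the values of the left child modulo $F_v+1$. The residue of the gap, taken in $[0,F_v]$, is the estimate for the left child. The right child receives the rest of $F_v$.

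This costs $O(\sqrt{F_v})$ bits at $v$, and nothing if $F_v=0$. By Cauchy--Schwarz the cost at depth $d$ is $O(\sqrt{2^dF})$. The total is $O(K)$.

The leaf estimates sum to $F$, so at least $K/2$ of them are $0$. The players measure the sum of these leaves, and are done unless its gap is positive. In that case halving finds a leaf with estimate $0$ and positive gap. They measure all nodes on its path from the root, and their siblings. If all these gaps were nonnegative, induction from the root would show that all their estimates are correct. So one is negative, and the players exit.
\end{proof}

\subsection{A Common Rounding}

The next proof uses two familiar devices: dyadic decomposition of prefix sums, as in \cite{DNPR10}, and rounding to a shifted grid, as in \cite{HM85}. The grid becomes coarser as Bob's prefix count moves ahead of Alice's.

\begin{lemma}
\label{lem-round}
There is a deterministic protocol on $\{0,1\}^n\times\{0,1\}^n$, using $O(\log^3n)$ bits, in which each transcript determines either a witness or the following objects:
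\begin{itemize}
\item a list $c$ of $n^{O(1)}$ tests and a number $\omega$, such that the bit vectors $c(x)$ and $c(y)$ both have exactly $\omega$ ones;
\item a map $z$ from bit vectors to $\{0,1\}^n$, computed by a circuit of depth $O(\log^2n)$, such that $x\preceq z(c(x))$ and $z(c(y))\preceq y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=\lfloor\log n\rfloor+1$. We describe the protocol up to the first exit, if there is one.

\medskip\noindent{\em Step 1: pieces.}
The players maintain a partition of the positions into intervals, called {\em pieces}, on which both counts are known. They begin by measuring the whole string. The {\em lead} of an interval is the gap of the set of all earlier positions. While some piece of length at least $2$ has
$$4\lambda\cdot\mathrm{gap}>\mathrm{lead},$$
they split it by Lemma~\ref{lem-split}, discarding empty intervals.

Consider the split intervals with gap in $[(4/3)^t,(4/3)^{t+1})$. By Lemma~\ref{lem-split} they are disjoint. If there are $r$ of them, the rightmost has lead at least $(r-1)(4/3)^t$, because all pieces have nonnegative gaps. Its lead is also less than $4\lambda(4/3)^{t+1}$. Thus $r=O(\lambda)$. There are $O(\log n)$ values of $t$, so there are $O(\log^2n)$ splits, at a total cost of $O(\log^3n)$ bits.

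For a final piece $P$ of length at least $2$ and gap $D$, let $\gamma_P=1$ if $D=0$. Otherwise let $\gamma_P$ be the power of two in $[2D,4D)$. Then
\begin{equation}
\label{eq-gamma}
D/\gamma_P\le1/2,\qquad \lambda(\gamma_P-1)\le\mathrm{lead}(P).
\end{equation}

\noindent{\em Step 2: shifts.}
For each such $P$ and each $0\le l<\lambda$, cut $P$ from the left into blocks of length $2^l$, the last possibly shorter. Call this set of blocks a {\em layer}. There are $O(\log^3n)$ layers. Let $N$ be the power of two in $[4n,8n)$. For a layer $E$ of $P$ and $0\le\theta<N$, put
$$\varphi_{E,\theta}(x)=\sum_{J\in E}\left\lfloor\frac{x(J)+(\theta\bmod\gamma_P)}{\gamma_P}\right\rfloor .$$
This is a tally, since the summand for $J$ is the sum of the tests $[x(J)\ge t\gamma_P-(\theta\bmod\gamma_P)]$ over $1\le t\le n$. Its average over $\theta$ is exactly $x(P)/\gamma_P$. By (\ref{eq-gamma}), its average gap is at most $1/2$.

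The players assign shifts to the layers in rounds. Suppose $K$ layers remain. They repeatedly halve the range of $\theta$, keeping a half on which the average gap of $\sum_E\varphi_{E,\theta}$ is at most $K/2$. With $O(\log^2n)$ bits they reach a single $\theta$ whose gap is at most $K/2$. Lemma~\ref{lem-zero} then gives at least $K/2$ layers whose tallies have total gap $0$. These layers receive the shift $\theta$ and are removed.

The number of layers at least halves in each round. So this step costs $O(\log^3n+\log^2n\log\log n)$ bits. Let $c$ list the tests of all layers, with their assigned shifts. The measurements show that $c(x)$ and $c(y)$ have the same known number $\omega$ of ones.

\medskip\noindent{\em Step 3: the map $z$.}
Let $u$ be $x$ or $y$. For a block $J$ in a layer of $P$, the vector $c(u)$ gives the quotient $q_J=\lfloor(u(J)+\theta')/\gamma_P\rfloor$, where $\theta'$ is the shift of the layer modulo $\gamma_P$. The number $U_J=\gamma_Pq_J+\gamma_P-1-\theta'$ satisfies
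$$u(J)\le U_J\le u(J)+\gamma_P-1.$$

We define a bound $b_j$ for each position $j$. If $\{j\}$ is a piece, let $b_j=x[j]$. This number is known from the transcript and is at most $y[j]$. Otherwise let $j$ lie in the piece $P$ that starts at $p+1$. The binary expansion of $j-p$ writes $\{p+1,\dots,j\}$ as a disjoint union of at most $\lambda$ blocks. Let $b_j$ be the known number $x[p]$ plus the sum of $U_J$ over these blocks. If $u=x$, then $b_j\ge x[j]$. If $u=y$, then by (\ref{eq-gamma})
$$b_j\le x[p]+(y[j]-y[p])+\mathrm{lead}(P)=y[j].$$

Define $z$ by its prefix counts,
$$z[j]=\min\Big(j,\ \min_{1\le i\le n}\big(b_i+\max(0,j-i)\big)\Big).$$
These start at $0$ and increase in steps of $0$ or $1$, so they describe a string. It is the $\preceq$-greatest string with $z[i]\le b_i$ for all $i$. Hence $x\preceq z(c(x))$ and $z(c(y))\preceq y$. The map uses only sums and minima of polynomially many $O(\log n)$-bit numbers, so depth $O(\log^2n)$ suffices.
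\end{proof}

\subsection{Removing Negation}

\begin{theorem}
\label{thm-regular}
Let $f$ be a regular function of $w$ strings of length $n\ge2$. If $f$ has a circuit of size $s$ and depth $d$, then it has a monotone circuit of size $s\cdot2^{O(w\log^3n)}$ and depth $d+O(w\log^3n)$. The same holds with formulas in place of circuits.
\end{theorem}

\begin{proof}
Run the protocol of Lemma~\ref{lem-round} on each of the $w$ pairs of strings, and apply (KW1). A transcript that determines a witness receives the corresponding variable.

For any other transcript, consider $f(z^1(c^1),\dots,z^w(c^w))$ as a function of the test vectors. Since $f$ is regular, this function is $1$ on Alice's tests if her input satisfies $f$. It is $0$ on Bob's tests if his input does not.

Compose the given circuit with the circuits for the maps $z^i$, and push the negations down to the test bits. We now use Berkowitz's pseudo-complements \cite{Ber82}: in a vector with exactly $\omega$ ones, a bit is $0$ iff at least $\omega$ of the other bits are $1$. Replace each negated test bit by this threshold function. Finally, compute the thresholds and the tests by monotone formulas.

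The result is monotone, and has size $s\cdot2^{O(\log^2n)}$ and depth $d+O(\log^2n)$. If we start from a formula, we expand the circuits for the $z^i$ into formulas, with the same bounds.
\end{proof}

The protocol does not depend on $f$. So the part of the construction outside the copies of the given circuit depends only on $n$ and $w$.

\section{Representing Aggregate Programs}
\label{sec-represent}

\subsection{Aggregates as Monotone Circuits}

\begin{definition}
An {\em encoding} of $A$ is a monotone circuit with inputs $p$ and $\nnot p$, for $p\in\Dom(A)$, that has the following property. For all $R\subseteq M$, if $p$ is set to $[p\in R]$ and $\nnot p$ to $[p\notin M]$, then the output is $1$ iff $R\models_MA$.
\end{definition}

An encoding that is a formula is a nested expression. The notion is a one-sided form of hazard-freeness, whose connection with monotone circuits is studied in \cite{IKL19}.

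\begin{theorem}
\label{thm-encoding}
Let $A$ be an order-convex aggregate on $n\ge2$ atoms. If satisfaction of $A$ is decided by a circuit of size $s$ and depth $d$, then $A$ has an encoding of size $s\cdot2^{O(\log^3n)}$ and depth $d+O(\log^3n)$. If the circuit is a formula, then the encoding can be taken to be a nested expression.
\end{theorem}

\begin{proof}
Write $\bar I$ for the complement of a string $I$, and $I^*$ for its reversal. For four strings $a,a',b,b'$, let
$$H=\{I : a\preceq I,\ a'\preceq I^*,\ b\preceq\bar I,\ b'\preceq\bar I^*\}.$$
Let $\Phi(a,a',b,b')=1$ iff every member of $H$ satisfies $A$. The set $H$ shrinks as the strings grow in $\preceq$, so $\Phi$ is regular.

A string $I$ with $|I|=c$ lies in $H$ iff $\lo_c(j)\le I[j]\le\hi_c(j)$ for $0\le j\le n$, where
\begin{align*}
\lo_c(j)&=\max\big(a[j],\ c-(n-j)+b'[n-j]\big),\\
\hi_c(j)&=\min\big(j-b[j],\ c-a'[n-j]\big).
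\end{align*}
Both functions increase in steps of $0$ or $1$. If $\lo_c\le\hi_c$ fails somewhere, $H$ has no string with $c$ ones. Otherwise both functions are $0$ at $j=0$ and $c$ at $j=n$. They are then the prefix counts of the least and the greatest such string. By order-convexity it suffices to test these two strings. So $\Phi$ is computed by $2(n+1)$ copies of the circuit for $A$, together with circuits of polynomial size and depth $O(\log^2n)$.

Now let $R\subseteq M\subseteq\Dom(A)$, and take $(a,a',b,b')=(R,R^*,\bar M,\bar M^*)$. Every $I$ with $R\subseteq I\subseteq M$ is in $H$. Conversely, suppose $H$ has a string with $c$ ones, so that $|R|\le c\le|M|$. Then $\hi_c$ describes $R$ together with the first $c-|R|$ atoms of $M\setminus R$, and $\lo_c$ describes $R$ together with the last $c-|R|$. Both sets lie between $R$ and $M$. Therefore
$$R\models_MA\quad\mbox{iff}\quad\Phi(R,R^*,\bar M,\bar M^*)=1.$$
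Apply Theorem~\ref{thm-regular} to $\Phi$, with $w=4$.
\end{proof}

The proof also shows that $2(n+1)$ evaluations of $A$ decide conditional satisfaction. Hence the existence of an answer set is in NP for programs with polynomial-time order-convex aggregates.

\subsection{Transformations for the Answer Set Semantics}

Fix an encoding of each aggregate in a program $P$. A literal is its own encoding. If the encodings are formulas, let $NE(P)$ be the result of substituting them for the aggregates.

In general, we obtain a normal program $N(P)$ by introducing an atom for each gate. An AND gate $g$ with inputs $g_1,g_2$ gives the rule $g\leftarrow g_1,g_2$. An OR gate gives $g\leftarrow g_1$ and $g\leftarrow g_2$. The constant $1$ gives a fact, and the constant $0$ gives no rule. Each aggregate is replaced by the output of its encoding. Being normal, $N(P)$ is also a weight constraint program.

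\begin{theorem}
\label{thm-program}
The stable models of $NE(P)$ are the answer sets of $P$. Restriction to the atoms of $P$ is a bijection from the stable models of $N(P)$ to the answer sets of $P$.
\end{theorem}

\begin{proof}
Let $O_M(R)$ be the set of heads of the rules all of whose encodings output $1$ on $(R,M)$. This operator is monotone, and it equals $K_P(R,M)$ when $R\subseteq M$. If $M$ is an answer set, the iterates of the two operators agree, so $M$ is the least fixpoint of $O_M$. Conversely, suppose $M$ is that least fixpoint. Then the iterates stay inside $M$ and again agree, and $K_P(M,M)=M$ shows that $M$ is a model. So $M$ is an answer set.

The least model of the reduct of $NE(P)$ w.r.t.\ $M$ is the least fixpoint of $O_M$. This proves the first claim.

In $N(P)$, only atoms of $P$ occur under \texttt{not}. So the reduct depends only on the restriction $M$ of the candidate to those atoms. Its least model consists of the least fixpoint $R$ of $O_M$ and the gates that are true on $(R,M)$. The stable models are thus the answer sets $M$, each extended by the gates true on $(M,M)$.
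\end{proof}

For monotone aggregates, every translation into nested expressions gives a monotone formula. Say that a nested expression $E$ over $\Dom(A)$ {\em replaces} $A$ if, in every program whose bodies consist of atoms and $A$, substituting $E$ for $A$ yields a program whose stable models are the original answer sets.

\begin{proposition}
\label{prop-converse}
If $A$ is monotone and $E$ replaces $A$, then satisfaction of $A$ is decided by a monotone formula no larger than $E$.
\end{proposition}

\begin{proof}
Let $h$ be a new atom and $M=\Dom(A)\cup\{h\}$. For $R\subseteq\Dom(A)$, take the facts $R$, the rule $h\leftarrow A$, and the rules $p\leftarrow h$ for $p\in\Dom(A)$. Then $M$ is an answer set iff $R\models A$. After the substitution, $M$ is a stable model iff $R$ satisfies the reduct of $E$ w.r.t.\ $M$. This reduct is a monotone formula that does not depend on $R$.
\end{proof}

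\noindent{\bf Remark}
Theorem~\ref{thm-encoding} fails without order-convexity. Setting every $\nnot p$ to $0$ in an encoding of a monotone aggregate gives a monotone circuit for it, and some polynomial-time monotone functions need monotone circuits of size $2^{n^{\Omega(1)}}$ \cite{Tar88}.

\section{When Polynomial Size Is Impossible}
\label{sec-lower}

We now construct regular functions that have small formulas and no small monotone formulas. The strings will describe integer arrays with $G=\Theta(\log n)$ rows. If Bob has one extra group of ones in a row, its prefix counts differ from Alice's by a step function. We find two sets of arrays such that no difference between them has all entries in $\{0,1\}$. Yet a protocol needs many bits to name a row in which the difference is not a step.

\subsection{Two Sets of Profiles}

Fix $0<\beta\le1/2$, and put $\delta=\beta^2/8$ and $\ell=8/\beta^2$. Choose the following constants, in order:
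\begin{itemize}
\item a power of two $q$ with $16/q\le\delta/2$, and $k$ with $2^k=q^2$;
\item a power $\Delta$ of $q$ with $2k/\Delta\le\delta/2$, and a power of two $m>\Delta^{2k^2}$;
\item $\varepsilon=4/q$, $\rho=(\varepsilon/(2k))^2$ and $\eta=\rho/200$;
\item an integer $B\ge\Delta^{4k+4}/\eta^3$;
\item $D=m\Delta^{B+1}$, and $m_b=m\Delta^{B-b}$ for $1\le b\le B$.
\end{itemize}
The growing parameter is $G=q^a/2$, where $a\ge2$. Put $Q=4GD$. This is a multiple of every $m_b$.

A {\em profile} is an integer array $u=(u_{g,j})$ with rows $0\le g<G$ and columns $1\le j\le D$. The {\em step} $s_{g,j}$ has ones at $(g,j),\dots,(g,D)$ and zeros elsewhere.

For each {\em band} $b=1,\dots,B$, cut every row into $\Delta^{b-1}$ intervals of length $\Delta^2m_b$, called {\em cells}. Band $b$ has $N_b=G\Delta^{b-1}$ cells. Cut each cell into $\Delta$ intervals of length $\Delta m_b$, called {\em parts}, and label them $\pm1,\dots,\pm\Delta/2$. The parts of band $b$ are the cells of band $b+1$.

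A {\em feature} of band $b$ is a pair $(C,r)$, where $C$ is one of its cells and $1\le r\le k$. Let $h_{C,r}$ be the array equal to $i^{2r-1}$ on the part of $C$ labelled $i$, and zero outside $C$. The {\em sign} of this feature at $u$ is $+1$ if $h_{C,r}\cdot u\bmod m_b$ lies in $[0,m_b/2)$, and $-1$ otherwise. Let $\sigma_b(u)$ be the vector of signs in band $b$, and $\sigma(u)$ the vector of all signs. Identify the group $\{\pm1\}^k$ with the additive group of $\mathbb F_{q^2}$. Then $\sigma_b(u)$ is a word with one symbol per cell.

We need linear codes $\mathcal K_b\subseteq\mathbb F_{q^2}^{N_b}$ with these properties:
\begin{itemize}
\item[(C1)] every nonzero word of the dual code has at most $16N_b/q$ zeros;
\item[(C2)] the minimum distance exceeds $2\varepsilon N_b$, and $\varepsilon N_b$ errors can be corrected by a circuit of depth $(\log N_b)^{O(1)}$.
\end{itemize}
Standard algebraic-geometry codes suffice. Write $N_b=q^{i+1}/2$. There is a curve over $\mathbb F_{q^2}$ of genus $\mathfrak g\le q^i=2N_b/q$ with at least $(q-1)q^i>N_b$ rational points \cite{GS96}. Let $\mathcal K_b$ be the dual of a one-point evaluation code of length $N_b$ and degree $16N_b/q$. This gives (C1), and minimum distance at least $d^*=16N_b/q-2\mathfrak g+2$. The basic decoding algorithm \cite{SV90} corrects $\lfloor(d^*-1-\mathfrak g)/2\rfloor\ge\varepsilon N_b$ errors by solving two linear systems. Linear systems can be solved in polylogarithmic depth \cite{BGH82,Mul87}.

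Let $\Omega=\mathbb Z_Q^{GD}$, represented by the profiles with entries in $\{0,\dots,Q-1\}$. Fix words $e_b$ of Hamming weight $\varepsilon N_b$, and define
$$X=\{u\in\Omega:\sigma_b(u)\in\mathcal K_b\mbox{ for all }b\},\qquad
Y=\{v\in\Omega:\sigma_b(v)\in\mathcal K_b+e_b\mbox{ for all }b\}.$$

\subsection{A Lower Bound on Rectangle Partitions}

Norms and inner products of functions on $\Omega$ are taken w.r.t.\ the uniform probability measure. For a character $\psi$ of $\Omega$, let
$$t_g(\psi)=\frac1D\sum_{j=1}^D\psi(-s_{g,j}),\qquad\bias(\psi)=\frac1G\sum_g|t_g(\psi)|.$$
Write $\mathrm e(t)=\exp(2\pi\sqrt{-1}\,t)$. An integer vector $\kappa$ indexed by the features defines the character
$$\psi_\kappa(u)=\mathrm e\Big(\sum_b\ \sum_{(C,r)\text{ in band }b}\kappa_{C,r}\,(h_{C,r}\cdot u)/m_b\Big).$$
A {\em check} of band $b$ is a set of its features whose signs have product $1$ on every word of $\mathcal K_b$. Checks form a group under symmetric difference, and correspond to dual codewords through the trace. By (C1), a nonempty check involves all but a fraction $\delta/2$ of the cells of its band.

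\begin{lemma}
\label{lem-bias}
Suppose that $\kappa$ vanishes in the bands after $b$, and that its odd entries in band $b$ form a nonempty check. Then $\bias(\psi_\kappa)\le\delta$.
\end{lemma}

\begin{proof}
Write $\psi_\kappa(u)=\mathrm e(\xi\cdot u)$. Consider a cell $C$ of band $b$ in which some $\kappa_{C,r}$ is odd. The earlier bands contribute a constant $\xi_0$ to $\xi$ on $C$. So on the part labelled $i$, the array $\xi$ has the constant value $\xi_0+p(i)/m_b$, where $p(i)=\sum_r\kappa_{C,r}i^{2r-1}$.

The polynomial $p$ takes each residue modulo $m_b$ on at most $2k-1$ labels. Otherwise, by Cramer's rule, $m_b$ would divide the product of the odd coefficient and the Vandermonde determinant of $2k$ labels. This is impossible, since $m_b$ is a power of two and the determinant is nonzero with absolute value at most $\Delta^{2k^2}<m_b$.

At most one residue puts $\xi_0+p(i)/m_b$ at distance less than $1/(2m_b)$ from an integer. On a part with any other residue, the numbers $\psi_\kappa(-s_{g,j})$ form a geometric progression whose sum has modulus at most $m_b$. Their average has modulus at most $1/\Delta$. Hence the average over $C$ has modulus at most $2k/\Delta\le\delta/2$. The remaining cells form a fraction at most $\delta/2$ of the band.
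\end{proof}

Call a character {\em large} if its bias is at least $\beta/2$. Let $\Pi$ be the orthogonal projection onto the span of the large characters. Part (ii) of the next lemma is a large sieve inequality, and its counting step is the argument of the Johnson bound from coding theory.

\begin{lemma}
\label{lem-sieve}
The sets $X$ and $Y$ have the same density $\alpha>0$. Moreover:
\begin{itemize}
\item[{\rm(i)}] $1_X-\alpha$ and $1_Y-\alpha$ are linear combinations of characters of bias at most $\delta$;
\item[{\rm(ii)}] $\|\Pi1_Z\|\le\alpha\ell^{B/2}$ for every subset $Z$ of $X$ or of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_b$ be the group of characters $\psi_\kappa$ for which $\kappa$ vanishes after band $b$ and its odd entries in band $b$ form a check. Let $H_b^0$ be the subgroup given by those $\kappa$ for which the check is empty. By Lemma~\ref{lem-bias}, every member of $H_b\setminus H_b^0$ has bias at most $\delta$. Also, a $\kappa$ with nonempty check does give a character outside $H_b^0$. Otherwise subtraction would represent the trivial character, of bias $1$, by a vector with nonempty check.

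(i) The indicator of a coset of $\mathcal K_b$ is the average, over all checks, of $\pm$ the product of the signs in the check. Multiply these expansions over $b$. The term in which all checks are empty is the same constant $\alpha$ for $X$ and $Y$. A sign is reversed when $h_{C,r}\cdot u$ increases by $m_b/2$, so its Fourier expansion on $\mathbb Z_{m_b}$ has only odd frequencies. Each other term is therefore a combination of characters in $H_b\setminus H_b^0$, where $b$ is its last band with a nonempty check. These characters are nontrivial, so $\alpha$ is the density.

(ii) Let $\psi_1,\dots,\psi_r$ be large characters in one coset of $H_b$ and in distinct cosets of $H_b^0$. For each $g$, choose unimodular numbers $c_i$ with $c_it_g(\psi_i)=|t_g(\psi_i)|$. Cauchy--Schwarz, applied to the average of $\sum_ic_i\psi_i(-s_{g,j})$ over $j$, gives
$$\Big(\sum_i|t_g(\psi_i)|\Big)^2\le\sum_{i,i'}|t_g(\psi_i\overline{\psi_{i'}})|.$$
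Averaging over $g$ yields $(r\beta/2)^2\le r+r^2\delta$. Hence $r\le\ell$.

Within each coset of $H_b$, number the cosets of $H_b^0$ that contain a large character. Colour each large character by the $B$ numbers it receives. There are at most $\ell^B$ colours, and the quotient of two characters of one colour lies in no $H_b\setminus H_b^0$. By the expansion in (i), $\|1_XF\|^2=\alpha\|F\|^2$ whenever $F$ is spanned by characters of one colour.

The triangle inequality and Cauchy--Schwarz now show that $F\mapsto1_X\Pi F$ has norm at most $(\alpha\ell^B)^{1/2}$. Apply its adjoint to $1_Z$, for $Z\subseteq X$, and use $\|1_Z\|\le\alpha^{1/2}$. The proof for $Y$ is the same.
\end{proof}

A feature of band $b$ is {\em fragile} at $v$ if its sign can be reversed by changing $h_{C,r}\cdot v$ by an integer of modulus at most $\eta m_b$. Let $Y'$ consist of the $v\in Y$ that have no zero entry, and for which the fractions of fragile features, summed over the bands, total at most $16\eta B$.

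We claim that $|Y'|\ge|Y|/2$. A character that depends on a single row has bias at least $1-1/G>\delta$. So by Lemma~\ref{lem-sieve}(i), each row of a random $v\in Y$ is uniformly distributed. A zero entry thus occurs with probability at most $GD/Q=1/4$. Since $h_{C,r}$ has an entry $1$, the residue of $h_{C,r}\cdot v$ is uniform, and the feature is fragile with probability at most $4\eta$. By Markov's inequality, the second condition also fails with probability at most $1/4$.

Call a rectangle in $X\times Y'$ {\em $g$-free} if it contains no pair $(u,v)$ for which $v-u$ agrees with some $s_{g,j}$ on row $g$. Since $v$ has no zero entry, it does not matter whether we subtract in $\Omega$ or in the integers.

The next proof exhibits an operator that is large on $X\times Y'$ and small on every such rectangle. This follows the matrix method of Razborov \cite{Raz90}, with the spectral norm in place of rank, as in \cite{LLS06,HLS07}.

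\begin{lemma}
\label{lem-rect}
A partition of $X\times Y'$ into rectangles, each $g$-free for some $g$, has at least $\beta^{-(G-1)}/(2\ell^B)$ members.
\end{lemma}

\begin{proof}
Put $\tau=\beta^{G-1}$, $t=\prod_gt_g$ and $t_{-g}=\prod_{g'\ne g}t_{g'}$. Let $W$ and $W_g$ be the operators that multiply a character $\psi$ by
$$t(\psi)\,[\,|t(\psi)|\ge\tau\,]\qquad\mbox{and}\qquad t(\psi)\,[\,|t_{-g}(\psi)|\ge\tau\,],$$
respectively. By the inequality of arithmetic and geometric means, a character of bias at most $\delta$ has $|t|\le\delta^G<\tau$. Lemma~\ref{lem-sieve}(i) gives $W1_X=\alpha$, and so
\begin{equation}
\label{eq-total}
\langle W1_X,1_{Y'}\rangle\ge\alpha^2/2.
\end{equation}

Let $X_0\times Y_0$ be $g$-free. The operator $W_g$ is the product of two convolutions. One averages $F(v-s_{g,j})$ over $j$, and the other acts only on the remaining rows. Its kernel therefore vanishes unless $v-u$ is a step on row $g$. Hence $\langle W_g1_{X_0},1_{Y_0}\rangle=0$.

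The multiplier of $W_g-W$ is zero unless $|t|<\tau\le|t_{-g}|$. So this operator has norm at most $\tau$. A character with $|t_{-g}|\ge\tau$ has bias at least $(G-1)\beta/G$, and is large. Thus $W_g-W=\Pi(W_g-W)\Pi$, and Lemma~\ref{lem-sieve}(ii) gives
$$|\langle W1_{X_0},1_{Y_0}\rangle|\le\tau\,\|\Pi1_{X_0}\|\,\|\Pi1_{Y_0}\|\le\tau\alpha^2\ell^B.$$
Sum over the partition and compare with (\ref{eq-total}).
\end{proof}

\subsection{A Monotone Test That Separates the Sets}

A {\em box} is a set of profiles given by an integer interval for each entry. Within a band, we normalize inner products so that sign vectors have norm $1$. For a set $S$ of bands and codewords $c_b\in\mathcal K_b$ ($b\in S$), written as sign vectors, define
$$U_S(\mu)=\sum_{b=1}^B\big(1-\|\mu_b\|^2\big)+\sum_{b\in S}\big(\langle\mu_b,c_b\rangle-1+\rho\big).$$
The {\em value} of a box is the maximum of $U_S(\mu)$ over all $S$, all choices of codewords, and all $\mu$ in the convex hull of the sign vectors $\sigma(u)$ of its profiles. A box is {\em accepted} if it is nonempty and its value is at least $\rho B$. A box that contains an accepted box is accepted. The quadratic term is there to make the value easy to compute.

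\begin{lemma}
\label{lem-separate}
The box $\{u\}$ is accepted for every $u\in X$. The box with sides $[v_{g,j}-1,v_{g,j}]$ is rejected for every $v\in Y'$.
\end{lemma}

\begin{proof}
For the first claim, let $S$ contain all bands and take $c_b=\sigma_b(u)$.

For the second, let $u$ be in the box, so that $w=v-u$ has entries in $\{0,1\}$. Each $h_{C,r}$ has sum zero and is constant on every cell of a later band. So for fixed $r$ these arrays are pairwise orthogonal. The squared Euclidean norm of $h_{C,r}$ is at most $|C|\Delta^{4k}$, and that of $w$ is at most $GD$. Bessel's inequality, with $|C|=\Delta^2m_b=GD/N_b$, gives
$$\sum_b\frac1{N_b}\sum_{C\text{ in band }b}\Big(\frac{h_{C,r}\cdot w}{m_b}\Big)^2\le\Delta^{4k+4}.$$
Hence the fractions of features with $|h_{C,r}\cdot w|>\eta m_b$, summed over the bands, total at most $\Delta^{4k+4}/\eta^2\le\eta B$. Any other feature has the same sign at $u$ and $v$, unless it is fragile at $v$.

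Put $d_b(\mu)=(1-\langle\mu_b,\sigma_b(v)\rangle)/2$. For $\mu=\sigma(u)$ this is the fraction of differing signs in band $b$. So $\sum_bd_b(\mu)\le17\eta B$, and by linearity this holds on the whole convex hull. Expanding $\|\mu_b-\sigma_b(v)\|^2\ge0$ gives $1-\|\mu_b\|^2\le4d_b(\mu)$.

By (C2), $\sigma_b(v)$ differs from every codeword in at least a fraction $\varepsilon/k$ of its signs. The triangle inequality for Hamming distance, extended by linearity, gives
$$\langle\mu_b,c_b\rangle-1+\rho\le2d_b(\mu)-2\varepsilon/k+\rho\le2d_b(\mu).$$
The value of the box is therefore at most $6\cdot17\eta B<\rho B$.
\end{proof}

\begin{lemma}
\label{lem-compute}
Given the set of residues modulo $m_1$ of each side of a box, acceptance can be decided in depth $(\log G)^{O(1)}$. The constants may depend on $\beta$.
\end{lemma}

\begin{proof}
The residues determine whether the box is empty, and they determine its sign vectors. Assume it is nonempty.

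First fix a set $T$ of bands and codewords for them. The function $U_T$ is strictly concave, so it has a unique maximizer $\mu^T$ on the convex hull. The hull is a product over the rows, and $G\cdot U_T$ is a sum over the rows of terms whose form does not depend on $G$. So each row of $\mu^T$, and its contribution to the sum, depends on a constant number of input bits. The signs of $\mu^T$ can thus be found in constant depth. To compare $U_T(\mu^T)$ with $\rho B$, count the rows giving each of the finitely many contributions. The answer is a function of $O(\log G)$ bits, so depth $O(\log G)$ suffices.

It remains to find optimal codewords. Let $S$, $(c_b)_{b\in S}$ and $\mu$ attain the value. Let $T$ be a proper subset of $S$, with the same codewords. Since $U_T$ is affine apart from the term $-\sum_b\|\mu_b\|^2$, optimality gives
$$U_S(\mu)\ \ge\ U_T(\mu^T)\ \ge\ U_T(\mu)+\sum_b\|\mu_b-\mu^T_b\|^2 .$$
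Therefore some $b\in S\setminus T$ has
$$\big(1-\langle\mu_b,c_b\rangle\big)+\|\mu_b-\mu_b^T\|^2\le\rho.$$
Both terms are nonnegative, so $1-\langle\mu^T_b,c_b\rangle\le\rho+\sqrt\rho\le\varepsilon/k$. Round $\mu^T_b$ to a sign vector. It differs from $c_b$ in at most a fraction $\varepsilon/k$ of the features, and hence in at most $\varepsilon N_b$ cells. The decoder of (C2) recovers $c_b$ from it.

The circuit tries, in parallel, every sequence of distinct bands. For each sequence it starts with $T=\emptyset$. It decodes the next band from $\mu^T$, checks that the result is a codeword, and adds the band to $T$. At the end it tests $U_T(\mu^T)\ge\rho B$. A successful run certifies acceptance. By the argument above, some sequence recovers $S$ and its optimal codewords. There are constantly many sequences, each of length at most $B$.
\end{proof}

\subsection{The Hard Aggregates}

\begin{theorem}
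\label{thm-lower}
There is an absolute constant $c$ such that, for every $\nu\ge1$ and infinitely many $n$, some regular function $f$ on $\{0,1\}^n$ has a formula of size $n^c$ and has no monotone formula of size less than $n^\nu$.

Moreover, $f$ is the satisfaction function of a monotone aggregate $\aggr\ge1$, where $\aggr$ is nondecreasing. Every nested expression that replaces this aggregate has size at least $n^\nu$.
\end{theorem}

\begin{proof}
Take $\beta=2^{-3\nu}$. A string consists of {\em segments} $i=0,\dots,2G-1$, and segment $i$ consists of $D+1$ {\em windows} of length $2Q\cdot2^i$. Thus $n=2Q(D+1)(4^G-1)$ and $\log n=2G+O(\log G)$.

\medskip\noindent{\em The function.}
Let $\pi(i,j)$ be the last position of window $j$ in segment $i$. For a string $x$, put
$$z_{i,j}=\left\lfloor\frac{x[\pi(i,j)]-(2^i-1)(D+1)Q}{2^i}\right\rfloor .$$
Associate with $x$ the box whose side at $(g,j)$ is
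$$\big[\,(D+1-j)Q-z_{2g+1,\,D+1-j},\ \ z_{2g,\,j}-jQ\,\big].$$
Let $f(x)=1$ iff this box is accepted. The box grows with the prefix counts, so $f$ is regular.

Prefix counts can be computed in depth $O(\log n)$, with an absolute constant. The residues of the sides then take depth $O(\log\log n)$, and Lemma~\ref{lem-compute} takes depth $o(\log n)$. So for large $G$, the function $f$ has a formula of size $n^c$, with $c$ independent of $\nu$.

\medskip\noindent{\em Strings from profiles.}
For $u\in\Omega$ and $\iota\in\{0,1\}$, set $u_{g,0}=0$ and $u_{g,D+1}=\iota$, and let
$$r_{g,j}=Q+u_{g,j}-u_{g,j-1}\qquad(1\le j\le D+1).$$
These numbers lie between $1$ and $2Q$. In the string $x(u,\iota)$, window $j$ of segment $2g$ consists of $2^{2g}r_{g,j}$ ones followed by zeros. Window $j$ of segment $2g+1$ consists of $2^{2g+1}r_{g,D+2-j}$ ones followed by zeros.

The segments before segment $i$ contain $(2^i-1)((D+1)Q+\iota)$ ones. Since $(2^i-1)\iota<2^i$, the number $z_{i,j}$ is the sum of the values $r$ used in the first $j$ windows of segment $i$. The side at $(g,j)$ is therefore $[u_{g,j}-\iota,u_{g,j}]$. By Lemma~\ref{lem-separate}, $f$ accepts $x(u,0)$ for $u\in X$ and rejects $x(v,1)$ for $v\in Y'$.

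\medskip\noindent{\em The lower bound.}
Suppose $v-u$ agrees with $s_{g,j}$ on row $g$. Then the values $r$ of that row are the same for $(u,0)$ and $(v,1)$, except that $r_{g,j}$ is larger by one for $(v,1)$. So the two strings have no witness in segments $2g$ and $2g+1$. A rectangle with a common witness in these segments is thus $g$-free. By (KW2) and Lemma~\ref{lem-rect}, every monotone formula for $f$ has size at least $2^{3\nu(G-1)}/(2\ell^B)$. This exceeds $n^\nu$ for large $G$.

\medskip\noindent{\em The aggregate.}
Give atom $p_j$ the value $n+1-j$. For any multiset of numbers, define $\aggr$ by the formulas for $f$, reading $x[j]$ as the number of members that are at least $n+1-j$. Raising or adding a member lowers none of these counts. So $\aggr$ is nondecreasing, and $\aggr\ge1$ is a monotone aggregate with satisfaction function $f$. Proposition~\ref{prop-converse} completes the proof.
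\end{proof}

Because these aggregates are monotone, the lower bound applies under every semantics that agrees with conditional satisfaction on monotone aggregates.

\section{Conclusion}
\label{sec-conclusion}

The translation of recursive aggregates does not depend on the algebra of the particular aggregate function. If the function is nondecreasing in its values, any circuit that tests bounds on it gives a representation by normal rules, and any formula gives a nested expression, with quasi-polynomial overhead. For nested expressions, a polynomial overhead is impossible.

Two questions remain. For nested expressions, the optimal overhead lies somewhere between $n^{\omega(1)}$ and $2^{O(\log^3n)}$. For normal rules we have proved no superpolynomial lower bound, since the argument of Section~\ref{sec-lower} uses a partition into rectangles and so applies only to formulas. We do not know whether every regular function with polynomial-size circuits has polynomial-size monotone circuits.

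\end{document}
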